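\documentclass[intlimits]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{\,d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathscr M}
\newcommand{\MM}{\mathscr M_+}
\newcommand{\D}{\mathscr D}
\newcommand{\A}{\mathscr A}
\newcommand{\fii}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\CL}{C\!L}

\begin{document}
\title{Copson-Lorentz embeddings with general norms and absolute constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\|\cdot\|_F$ be any function norm on $(0,\infty)$ and let $\|\cdot\|_\Phi$, $\|\cdot\|_\Psi$ be any generalized Orlicz norms. We determine, up to an absolute factor, the optimal constant in
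\[
\|f^*\|_\Psi\le C\,\big\|\,t\mapsto\|f^*\chi_{(t,\infty)}\|_F\,\big\|_\Phi .
\]
No growth or nondegeneracy condition is assumed. The criterion is fully explicit if $F$ is a generalized Orlicz space as well. For weighted Lebesgue norms it becomes a single formula for the embedding $\CL^{m,p}(u,v)\hra\Lambda^q(w)$, valid for all weights and all $m,p,q\in(0,\infty]$. For exponents in $[1,\infty]$ its equivalence constants do not depend on the exponents, a property which the known characterization is shown to lack. The associate spaces are described too.
\end{abstract}
\maketitle

\section{Introduction}

We first fix the notation. The problem and its history are discussed afterwards.

We write $\M$ for the measurable functions on $\R^n$ and $f^*$ for the nonincreasing rearrangement of $f\in\M$. The set of measurable functions $(0,\infty)\to[0,\infty]$ is $\MM$, and any of its elements may serve as a \emph{weight}. The nonincreasing right-continuous members of $\MM$ form the cone $\D$. We put $\chi_t:=\chi_{(0,t)}$, $0\cdot\infty:=0$ and $1/\infty:=0$.

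Throughout, $A\lesssim B$ means that $A\le KB$ with an \emph{absolute} constant $K$. Thus $K$ depends on no weight, exponent or norm. The relation $\approx$ stands for $\lesssim$ in both directions.

A \emph{function norm} is a positively homogeneous subadditive map $\|\cdot\|_F:\MM\to[0,\infty]$ which is monotone with respect to the a.e.\ order and has the Fatou property: $h_k\uparrow h$ implies $\|h_k\|_F\uparrow\|h\|_F$. It is allowed to vanish on nonzero functions.

A \emph{generalized Young function} is a map $\Phi:(0,\infty)\times[0,\infty]\to[0,\infty]$ which is measurable in the first variable and, in the second one, is convex, left-continuous and zero at zero. For $\sigma>0$ put
\[
\ro_\Phi(h):=\int_0^\infty\Phi(t,h(t))\dd t,\qquad
\|h\|_{\Phi,\sigma}:=\inf\{c>0;\ \ro_\Phi(h/c)\le\sigma\},\qquad
\|h\|_\Phi:=\|h\|_{\Phi,1}.
\]
These \emph{generalized Orlicz norms} (see \cite{M}) include the weighted Orlicz and variable exponent norms. Next, let $\|h\|_{p,v}:=(\int_0^\infty h^pv)^{1/p}$ for $0<p<\infty$ and $\|h\|_{\infty,v}:=\operatorname{ess\,sup}hv$. For $1\le p<\infty$ this is the norm given by $\Phi(t,\xi)=v(t)\xi^p$. For $p=\infty$ one takes $\Phi(t,\xi)=0$ if $v(t)\xi\le1$ and $\Phi(t,\xi)=\infty$ otherwise.

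Given a function norm, define
\[
Tf(t):=\|f\chi_{(t,\infty)}\|_F,\qquad f\in\MM,\ t\in[0,\infty].
\]
The function $Tf$ is nonincreasing and right-continuous, and $Tf(\infty)=0$. The \emph{Copson-Lorentz space} $\CL(F,\Phi)$ is generated by the functional $\|T(f^*)\|_\Phi$, and the Lorentz space $\Lambda(\Psi)$ by $\|f^*\|_\Psi$. Every member of $\D$ is an increasing limit of rearrangements. Hence the \emph{optimal constant} of the embedding $\CL(F,\Phi)\hra\Lambda(\Psi)$ is
\begin{equation}\label{C}
C:=\sup\{\|f\|_\Psi;\ f\in\D,\ \|Tf\|_\Phi\le1\}.
\end{equation}
With $\|\cdot\|_{m,u}$, $\|\cdot\|_{p,v}$, $\|\cdot\|_{q,w}$ in the roles of $\|\cdot\|_F$, $\|\cdot\|_\Phi$, $\|\cdot\|_\Psi$ one gets the spaces $\CL^{m,p}(u,v)$ and $\Lambda^q(w)$. For finite exponents, $C$ is then the best constant in
\begin{equation}\label{leb}
\left(\int_0^\infty (f^*)^qw\right)^{\frac1q}\le C\left(\int_0^\infty v(t)\left(\int_t^\infty (f^*)^mu\right)^{\frac pm}\dd t\right)^{\frac1p}.
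\end{equation}

Embeddings between $\Lambda$ spaces were characterized by Sawyer \cite{Sa} and Stepanov \cite{St}. Related duality results for Orlicz and more general norms are in \cite{HK,KR}. If the domain functional contains an operator, the standard tool is discretization followed by anti-discretization \cite{GHS,GP}. K\v repela \cite[Theorem 4.1, Corollary 4.2]{K} adapted this method to \eqref{leb}. He obtained conditions, split into four cases, for $m,p,q\in(0,\infty)$ and for \emph{admissible} pairs $(u,v)$, that is, those whose fundamental function is positive and finite.

Later work treats iterated Copson operators \cite{KP}, the embedding $\Gamma\hra\Lambda$ with degenerate weights or an infinite outer exponent \cite{KMT}, inequalities between Hardy and Copson operators \cite{GPU}, and embeddings between generalized $\Gamma$ spaces \cite{GMPTU}. Like \cite{K}, these papers deal with weighted Lebesgue norms, and their equivalence constants depend on the exponents.

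The aim of this paper is to improve K\v repela's theorem in three respects.
\begin{itemize}
\item \emph{General norms.} Theorem \ref{main} characterizes \eqref{C} for all $F$, $\Phi$ and $\Psi$. No $\Delta_2$ condition and no relation between the norms is required.
\item \emph{No restrictions in the Lebesgue case.} Corollary \ref{lebcor} gives one formula for all weights and all exponents, the infinite ones included.
\item \emph{Absolute constants.} The estimates have the correct order in all the data at once, in particular uniformly in $m,p,q\in[1,\infty]$. The conditions of \cite{K} do not have this property, even after multiplication by a function of the exponents (Remark \ref{nonunif}).
\end{itemize}

The criterion involves local constants of embeddings of type $\Lambda\hra\Lambda$, which we compute when $F$ is a generalized Orlicz space. For an abstract $F$ such constants must remain, because $\|Tf\|_\infty=\|f\|_F$. The exact value of $C$ is not determined here. For exponents below one, Corollary \ref{lebcor} gives $C$ up to a factor $K^{1/\min\{m,p,q\}}$.

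The idea of following the simultaneous growth of two fundamental functions is taken from \cite[Section 3]{K}. Without homogeneity, a single discretizing sequence is no longer sufficient. We use one discretization for each level $\sigma$ of the modular and link the levels by a selection of Vitali type. Luxemburg norms depending on such a parameter are familiar from modular Hardy inequalities \cite{BK}.

Section 2 deals with the embeddings $\Lambda\hra\Lambda$. The discretization is developed in Section 3. The main theorem and its explicit forms are proved in Section 4, and Section 5 describes the associate space.

\section{Preliminaries}

Convexity, left-continuity and monotone convergence show that $\|\cdot\|_{\Phi,\sigma}$ is a function norm, that $\|h\|_{\Phi,\sigma}\le c$ is equivalent to $\ro_\Phi(h/c)\le\sigma$, and that
\begin{gather}
\ro_\Phi\Big(\sup_kh_k\Big)\le\sum_k\ro_\Phi(h_k)\le\ro_\Phi\Big(\sum_kh_k\Big),\qquad \ro_\Phi(ch)\le c\,\ro_\Phi(h)\quad(0\le c\le1),\label{mod}\\
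\|h\|_{\Phi,\sigma'}\le\|h\|_{\Phi,\sigma}\le\frac{\sigma'}{\sigma}\|h\|_{\Phi,\sigma'}\qquad(\sigma\le\sigma').\label{lev}
\end{gather}
If $\|\chi_S\|_\Phi=0$, then $\ro_\Phi(h\chi_S)=0$ for all $h\in\MM$. We call such a set $S$ \emph{$\Phi$-null}.

The first proposition is a counterpart, for monotone functions, of the classical inclusion criterion for generalized Orlicz spaces \cite[\S8]{M}.

\begin{prop}\label{LL}
Let $\Theta,\Psi$ be generalized Young functions. For $c>0$, let $g_c$ be the pointwise supremum of the functions $\xi\chi_z$, where $0<\xi<\infty$ and $0\le z\le\infty$, such that
\begin{equation}\label{step}
\ro_\Theta(\xi\chi_z)\le\min\{1,\ro_\Psi(\xi\chi_z/c)\}.
\end{equation}
Then
\[
\sup\{\|f\|_\Psi;\ f\in\D,\ \|f\|_\Theta\le1\}\approx\inf\{c>0;\ \ro_\Psi(g_c/c)\le1\}.
\]
\end{prop}

\begin{proof}
Suppose that $\ro_\Psi(g_c/c)\le1$, and let $f\in\D$ satisfy $\ro_\Theta(f)\le1$. The functions $f_k:=2^{k-1}\chi_{\{f>2^k\}}$, $k\in\Z$, obey $\sum_kf_k\le f\le4\sup_kf_k$. Hence $\sum_k\ro_\Theta(f_k)\le1$. For each $k$, either $f_k\le g_c$ or $\ro_\Psi(f_k/c)<\ro_\Theta(f_k)$. By \eqref{mod} we get $\ro_\Psi(f/(4c))\le2$, so $\|f\|_\Psi\le8c$.

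Suppose that $\ro_\Psi(g_c/c)>1$. Since $g_c$ is the supremum of a countable subfamily, some maximum $g$ of finitely many functions satisfying \eqref{step} has $\ro_\Psi(g/c)>1$. Among those with $\xi\in[2^k,2^{k+1})$, let $f_k$ be one with the largest $z$. Then $g\le2\max_kf_k$, so $\sum_k\ro_\Psi(2f_k/c)>1$. Pass to a minimal set of indices with this property. By minimality and \eqref{step}, $\sum_k\ro_\Theta(f_k)\le2$. The function $f:=\max_kf_k$ satisfies $\sum_kf_k\le3f$. Thus \eqref{mod} gives $\|f\|_\Theta\le2$ and $\|f\|_\Psi>c/6$.
\end{proof}

The next statement is a form of the results of \cite{Sa,St}. A proof is included for the sake of the constants.

\begin{prop}\label{LLleb}
Let $m,q\in[1,\infty]$, $\frac1\kappa:=(\frac1q-\frac1m)_+$, $\beta>0$, and let $u,w,\omega$ be weights. Put $\|f\|_X:=\beta\|f\|_\infty+\|f\omega\|_{m,u}$ and $\psi(z):=\|\chi_z\|_X$. Then
\[
\sup\{\|f\|_{q,w};\ f\in\D,\ \|f\|_X\le1\}\approx\big\|\,\xi^{-1}\|\chi_{\{\psi\le\xi\}}\|_{q,w}\big\|_{L^\kappa(\mathrm d\xi/\xi)}.
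\]
\end{prop}

\begin{proof}
For $k\in\Z$ let $z_k:=\sup\{z\ge0;\ \psi(z)\le2^k\}$ and $b_k:=2^{-k}\|\chi_{z_k}\|_{q,w}$. The right-hand side is equivalent to $\|b\|_{\ell^\kappa}$, which is the norm of multiplication by $b$ from $\ell^m$ to $\ell^q$.

Let $c_k\ge0$ and $f:=\sum_kc_k2^{-k}\chi_{z_k}$. Then $\|f\|_{q,w}\ge\|bc\|_{\ell^q}$. Since $z_k=0$ for $2^k<\beta$, we have $\beta\|f\|_\infty\le2\|c\|_{\ell^\infty}$. Splitting into the intervals $(z_{j-1},z_j)$ gives
\[
\|f\omega\|_{m,u}\le\Big\|\Big(\sum_{k\ge j}2^{j-k}c_k\Big)_j\Big\|_{\ell^m}\le2\|c\|_{\ell^m}.
\]
This proves ``$\gtrsim$''.

Conversely, let $f\in\D$, $\|f\|_X\le1$ and $c_k:=2^kf(z_k)$, where $f(0):=f(0+)$ and $f(\infty):=0$. We have $f\psi\le1$. Therefore $c_k\le1$ and $f=0$ on $\{\psi=\infty\}$, whence $\|f\|_{q,w}\le2\|(b_kc_{k-1})_k\|_{\ell^q}$. If $m<\infty$, write $\{f^m>\eta\}=(0,x_\eta)$. The inequality $f(z_k)^m>\eta$ implies $2^k<\psi(x_\eta)$, so Minkowski's inequality yields
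\[
\sum_kc_k^m\le2\int_0^\infty\psi(x_\eta)^m\dd\eta\le2\|f\|_X^m.
\]
In all cases $\|c\|_{\ell^m}\le2$, and ``$\lesssim$'' follows.
\end{proof}

\section{Discretization of the Copson-Lorentz functional}

Let $F$, $\Phi$ and $\Psi$ be given. The objects introduced below depend on a level $\sigma\in(0,1]$. This is shown by a subscript only when several levels are in use. We abbreviate $\|\cdot\|:=\|\cdot\|_{\Phi,\sigma}$.

\begin{df}\label{fund}
For $t\in[0,\infty]$ and $\beta\in(0,\infty)$ put
\[
V(t):=\|\chi_t\|,\qquad\fii(t):=\|T\chi_t\|,\qquad y(\beta):=\sup\{t;\ \fii(t)\le\beta\},\qquad a(\beta):=V(y(\beta)+),
\]
where $V(\infty+):=V(\infty)$. Let also $a(0):=a(0+)$. The \emph{discretizing measure} on $(0,\infty)$ is
\[
\mathrm d\lambda(\beta):=\theta(\beta)\frac{\mathrm d\beta}\beta,\qquad\theta(\beta):=\int_0^1\left(1-\frac{a(\xi\beta)}{a(\beta)}\right)\mathrm d\xi.
\]
Here and in Lemma \ref{meas}, the quotients $0/0$ and $\infty/\infty$ mean $1$.
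\end{df}

\begin{rem}\label{basic}
The functions $V$ and $\fii$ are nondecreasing and left-continuous. Hence $\fii(t)\le\beta$ if and only if $t\le y(\beta)$, and
\begin{equation}\label{Va}
V(t)\le a(\beta)\ \text{ if }\fii(t)\le\beta,\qquad V(t)\ge a(\beta)\ \text{ if }\fii(t)>\beta.
\end{equation}
For $f\in\D$ we have $Tf\ge f(t)T\chi_t$ and $Tf\ge Tf(t)\chi_t$. Using the right-continuity of $Tf$, we get
\begin{equation}\label{point}
\fii(t)f(t)\le\|Tf\|,\qquad V(t+)\,Tf(t)\le\|Tf\|.
\end{equation}
By \eqref{lev}, the interval
\[
I:=\{t\in(0,\infty);\ V(t)>0,\ \fii(t)<\infty\}
\]
does not depend on $\sigma$. The set $\{V=0\}$ is $\Phi$-null and is contained in $\{\fii=0\}$. If $f\in\D$ and $\|Tf\|<\infty$, then $f$ and $Tf$ vanish on $\{\fii=\infty\}$. Finally, if $I=\varnothing$, then $\fii$ takes only the values $0$ and $\infty$, so $a$ is constant and $\lambda=0$.
\end{rem}

Roughly speaking, $\lambda$ counts how many times both $V$ and $\fii$ double.

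\begin{lem}\label{meas}
Let $0\le\beta<\gamma<\infty$.

{\rm(i)} $\lambda((\beta,\gamma))\le\log(\gamma/\beta)$.

{\rm(ii)} If $a_1\le a\le a_2$ on $(\beta,\gamma)$, then $\lambda((\beta,\gamma))\le1+\log(a_2/a_1)$.

{\rm(iii)} If $t\in I$ and $V(t)>2a(0)$, then the interval $\{\xi>0;\ \xi\le2\fii(t),\ V(t)\le2a(\xi)\}$ has $\lambda$-measure greater than $\frac16$.
\end{lem}

\begin{proof}
Part (i) holds because $\theta\le1$.

(ii) If $a_1=a_2$, then $\theta(\xi)\le\beta/\xi$ on $(\beta,\gamma)$, which gives the bound $1$. Otherwise we may assume $0<a_1<a_2<\infty$. The function $G(\xi):=\xi^{-1}\int_0^\xi a$ is nondecreasing. On $(\beta,\gamma)$ we have $0\le G\le a\le a_2$ and $\mathrm d\lambda=\mathrm dG/a\le\mathrm dG/\max\{G,a_1\}$. It remains to integrate.

(iii) Let $\beta_0:=\inf\{\xi>0;\ V(t)\le2a(\xi)\}$. The assumption and \eqref{Va} give $0<\beta_0\le\fii(t)$. For $\xi\in(\beta_0,2\beta_0)$, let $N\ge0$ be the largest integer with $2^N\xi\le2\fii(t)$. Then $2a(\xi/2)<V(t)\le a(2^N\xi)$. Thus the numbers $r_j:=a(2^{j-1}\xi)/a(2^j\xi)\in[0,1]$, $0\le j\le N$, have product at most $\frac12$. (If one of these values of $a$ is $0$ or $\infty$, then some $r_j$ vanishes.) Consequently,
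\[
\sum_{j=0}^N\theta(2^j\xi)\ge\frac12\sum_{j=0}^N(1-r_j)\ge\frac12\Big(1-\prod_{j=0}^Nr_j\Big)\ge\frac14.
\]
Integration against $\mathrm d\xi/\xi$ gives $\lambda((\beta_0,2\fii(t)))\ge\frac14\log2>\frac16$.
\end{proof}

\begin{df}
For $\beta\in[0,\infty)$ and $s,t\in I$ put
\[
\zeta(\beta):=\int_1^\beta\mathrm d\lambda,\qquad Z(t):=\zeta(\fii(t)),\qquad d(s,t):=|Z(s)-Z(t)|.
\]
The \emph{patch} of $\beta$ and its enlargement are
\[
P(\beta):=\{t\in I;\ \beta\le2\fii(t),\ V(t)\le2a(\beta)\},\qquad P^*(\beta):=\{t\in I;\ |Z(t)-\zeta(\beta)|\le10\}.
\]
A \emph{cell} is a set $\{\beta>0;\ k<12\zeta(\beta)<k+1\}$, $k\in\Z$, whose $\lambda$-measure equals $\frac1{12}$. A \emph{net} consists of $0$ and of one point from each cell.
\end{df}

The nondecreasing function $Z$ is finite. Indeed, if $t\in I$ and $\fii(t)=0$, then $a\ge V(t)>0$. Near zero, $a$ is either bounded or identically infinite, so $\zeta(0)>-\infty$ by Lemma \ref{meas}(ii).

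\begin{lem}\label{patch}
{\rm(i)} $|Z-\zeta(\beta)|\le2$ on $P(\beta)$.

{\rm(ii)} The patches of any net cover $I$. A set of $d$-diameter $R$ meets the patches of $\lesssim1+R$ points of the net.

{\rm(iii)} If $I\ne\varnothing$, then for each $\beta>0$ there is $t\in I$ with $|Z(t)-\zeta(\beta)|\le2$.

{\rm(iv)} If $j\ge1$ and $2^{-j}\le\sigma'/\sigma\le2^j$, then $d_{\sigma'}\lesssim j(1+d_\sigma)$.
\end{lem}

\begin{proof}
(i) The patch is the union of two intervals. On the first one $\beta/2\le\fii\le\beta$. On the second one $\fii>\beta$ and $a(\beta)\le V\le2a(\beta)$. Apply Lemma \ref{meas}(i) to the first, and Lemma \ref{meas}(ii) with \eqref{Va} to the second.

(ii) If $t\in I\setminus P(0)$, the interval in Lemma \ref{meas}(iii) contains a cell. Hence it contains a point $\beta$ of the net, and $t\in P(\beta)$. The second claim follows from (i).

(iii) Write $y=y(\beta)$. If $V(y)>0$, let $t\uparrow y$. If $V(y)=0$, then $I\subset(y,\infty)$ and we let $t\downarrow y$. In both cases $t$ eventually lies in $I$, and $a$ is constant strictly between $\beta$ and $\lim\fii(t)$. Lemma \ref{meas}(ii) gives $\lim|Z(t)-\zeta(\beta)|\le1$.

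(iv) By (ii) and the proof of (i), an interval $[s,t]\subset I$ is covered by $\lesssim1+d_\sigma(s,t)$ intervals on each of which $\fii_\sigma$ or $V_\sigma$ varies by a factor of at most $2$. By \eqref{lev}, $\fii_{\sigma'}$ or $V_{\sigma'}$ varies there by a factor of at most $2^{j+1}$. Lemma \ref{meas} and \eqref{Va} show that the oscillation of $Z_{\sigma'}$ on each of these intervals is $\lesssim j$. Moreover, the jumps of $Z_{\sigma'}$ do not exceed $1$, because $a_{\sigma'}$ is constant on $(\fii_{\sigma'}(x),\fii_{\sigma'}(x+))$. Adding the oscillations and the jumps at the endpoints proves the claim.
\end{proof}

A change of the level by the factor $2^j$ thus distorts distances only linearly in $j$. This is what makes the following selection possible. Whenever levels $\sigma_k\in(2^{-k-1},2^{-k}]$, $k\ge0$, have been chosen, we write $d_k:=d_{\sigma_k}$.

\begin{lem}\label{cover}
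Let $(k_i,t_i)_{i\in J}$ be a finite family of integers $k_i\ge0$ and points $t_i\in I$. Assume that, for every $k$, no set of $d_k$-diameter at most $1$ contains $t_i$ for more than $100$ indices with $k_i=k$. Then there is $J'\subset J$ such that
\[
\sum_{i\in J}2^{-k_i}\lesssim\sum_{i\in J'}2^{-k_i}\qquad\text{and}\qquad\sum_{i\in J'}e^{-d_{k_i}(x,t_i)/4}\lesssim1\quad\text{for all }x\in I.
\]
\end{lem}

\begin{proof}
Go through the indices in the order of increasing $k_i$. Retain $j$ unless an already retained $i$ satisfies $k_i<k_j$ and $d_{k_j}(t_i,t_j)\le(k_j-k_i)^2$. A retained $i$ excludes $\lesssim(k-k_i)^2$ indices of level $k>k_i$. Since $\sum_{k>k_i}(k-k_i)^22^{-k}\lesssim2^{-k_i}$, the first estimate holds.

Fix $x\in I$ and an integer $N\ge1$, and consider the retained indices with $d_{k_i}(x,t_i)\le N$. If $i,j$ are two of them and $k_i<k_j$, then Lemma \ref{patch}(iv) gives
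\[
(k_j-k_i)^2<d_{k_j}(t_i,x)+d_{k_j}(x,t_j)\lesssim(k_j-k_i)N.
\]
So these indices occupy $\lesssim N$ levels, and each level holds $\lesssim N$ of them. Their number is $\lesssim N^2$, which implies the second estimate.
\end{proof}

\begin{df}\label{atoms}
For $\beta>0$ put $\omega_\beta:=\chi_{(y(\beta),\infty)}V^2/a(\beta)$ if $0<a(\beta)<\infty$, and $\omega_\beta:=\infty\cdot\chi_{(y(\beta),\infty)}$ otherwise. The class of \emph{atoms} and the \emph{local constant} are
\[
\A(\beta):=\{f\in\D;\ f\le1/\beta,\ \|f\omega_\beta\|_F\le1\},\qquad D(\beta):=\sup_{f\in\A(\beta)}\|f\|_{\Psi,\sigma}.
\]
\end{df}

The function $\beta D(\beta)$ is nondecreasing on each of the intervals $\{a=0\}$, $\{0<a<\infty\}$ and $\{a=\infty\}$. Hence $D$ is Borel measurable.

\begin{lem}\label{decay}
Let $\beta>0$.

{\rm(i)} If $f\in\D$, $f\le1/\beta$ and $\|Tf\|\le6$, then $\|\chi_{\{Z\le\zeta(\beta)-R\}}Tf\|\le18e^{-R/2}$ for all $R>0$.

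{\rm(ii)} If $f\in\A(\beta)$, then $\|Tf\|\le6$ and $\big\|\chi_I\,e^{|Z-\zeta(\beta)|/4}\,Tf\big\|\lesssim1$.
\end{lem}

\begin{proof}
(i) Let $s\in I$ and $\delta:=\zeta(\beta)-Z(s)\ge R$. Choose $\gamma\in(\fii(s),\beta)$ with $\zeta(\gamma)=\zeta(\beta)-\delta/2$, and put $z:=y(\gamma)$. Lemma \ref{meas} and \eqref{Va} give $\gamma\le e^{-\delta/2}\beta$ and $V(s)\le e^{1-\delta/2}a(\gamma)$. Since $Tf\le\beta^{-1}T\chi_z+Tf(z)$, it follows from \eqref{point} that
\[
\|\chi_sTf\|\le\frac\gamma\beta+V(s)Tf(z)\le(1+6e)e^{-\delta/2}\le18e^{-R/2}.
\]
The Fatou property completes the proof of (i).

(ii) Write $y=y(\beta)$ and $a=a(\beta)$. If $a\in\{0,\infty\}$, then $Tf(y)=0$. In that case $Tf\le\beta^{-1}T\chi_y$, so $\|Tf\|\le1$, and $Tf=0$ on $\{Z>\zeta(\beta)\}$.

If $0<a<\infty$, then $Tf(y)\le1/a$ and $Tf\le aV^{-2}$ on $(y,\infty)$. Left-continuity of $V$ gives $\|\chi_{\{V\le b\}}\|\le b$. Hence, for $0<b<\infty$,
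\begin{equation}\label{tail}
\|\chi_{(y,\infty)\cap\{V\ge b\}}Tf\|\le a\sum_{j\ge0}(2^jb)^{-2}\,2^{j+1}b=\frac{4a}b.
\end{equation}
Also $\|\chi_yTf\|\le\fii(y)/\beta+V(y)Tf(y)\le2$. Taking $b=a$ we get $\|Tf\|\le6$. If $Z(s)\ge\zeta(\beta)+R$, then $s>y$ and $V(s)\ge e^{R-1}a$ by Lemma \ref{meas}(ii), so \eqref{tail} applies with $b=e^{R-1}a$.

In all cases, together with (i), we obtain $\|\chi_{\{|Z-\zeta(\beta)|\ge R\}}Tf\|\lesssim e^{-R/2}$ for $R\ge0$. Multiply by $e^{(R+1)/4}$ and sum over $R=0,1,2,\dots$
\end{proof}

The last result of this section bounds $f$ on a patch by the values of $Tf$ near that patch.

\begin{thm}\label{local}
Let $\beta>0$, $f\in\D$, $\|Tf\|<\infty$ and $\|\chi_{P^*(\beta)}Tf\|\le1$. Then
\[
\|f\chi_{P(\beta)}\|_{\Psi,\sigma}\le8D(\beta).
\]
\end{thm}

\begin{proof}
We may assume that $P(\beta)\ne\varnothing$. Let $t\in P(\beta)$, so that $0<\fii(t)<\infty$. Put $S:=\{Z\le Z(t)-8\}$ and $S':=(I\cap(0,t))\setminus S$. Then $S'\subset P^*(\beta)$, and $(0,t)\setminus I$ is $\Phi$-null.

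Lemma \ref{decay}(i), applied to $\chi_t/\fii(t)$ with $\fii(t)$ in place of $\beta$, gives $\|\chi_ST\chi_t\|\le18e^{-4}\fii(t)\le\fii(t)/2$. Therefore
\[
1\ge\|\chi_{S'}Tf\|\ge f(t)\|\chi_{S'}T\chi_t\|\ge\tfrac12f(t)\fii(t)\ge\tfrac14\beta f(t).
\]
If $V(t)<\infty$, Lemma \ref{meas}(ii) gives $\|\chi_S\|\le e^{-7}V(t)$, whence $1\ge Tf(t)\|\chi_{S'}\|\ge\frac12Tf(t)V(t)$. If $V(t)=\infty$, then $Tf(t)=0$ by \eqref{point}. We have shown that
\begin{equation}\label{onP}
f\le4/\beta\quad\text{and}\quad V\,Tf\le2\qquad\text{on }P(\beta).
\end{equation}

Let $x:=\sup P(\beta)$ and $g:=\min\{f,4/\beta\}\chi_x$. Then $g=f$ a.e.\ on $P(\beta)$. If $x\le y(\beta)$, then $g\omega_\beta=0$. Otherwise $(y(\beta),x)\subset P(\beta)$, and on this interval $a(\beta)\le V\le2a(\beta)$ and $\omega_\beta\le4a(\beta)$. By \eqref{onP} and the right-continuity of $Tf$,
\[
\|g\omega_\beta\|_F\le4a(\beta)\,Tf(y(\beta))\le8.
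\]
In both cases $g/8\in\A(\beta)$.
\end{proof}

\section{Embeddings $\CL\hra\Lambda$}

We can now state the main result. The measures $\lambda_\sigma$ and the local constants $D_\sigma$ are those of Definitions \ref{fund} and \ref{atoms}. To avoid a discussion of measurability, integrals with respect to $\sigma$ are understood as upper integrals.

\begin{thm}\label{main}
Let $\|\cdot\|_F$ be a function norm and let $\Phi,\Psi$ be generalized Young functions. Then $\CL(F,\Phi)\hra\Lambda(\Psi)$ if and only if
\[
A_1:=\sup_{\beta>0}D_1(\beta)<\infty
\]
and
\[
A_2:=\inf\left\{c>0;\ \int_0^1\lambda_\sigma\big(\{\beta>0;\ D_\sigma(\beta)>c\}\big)\dd\sigma\le1\right\}<\infty.
\]
The optimal constant \eqref{C} satisfies $C\approx A_1+A_2$ with absolute equivalence constants.
\end{thm}

\begin{proof}
For a given $c$, write $\nu(\sigma):=\lambda_\sigma(\{D_\sigma>c\})$.

\emph{Sufficiency.} Let $A_1+A_2<c<\infty$, and let $f\in\D$ satisfy $\ro_\Phi(Tf)\le1$. Consider the measure
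\[
\mu(S):=\ro_\Psi\big(f\chi_S/(8c)\big).
\]
By \eqref{mod}, it is enough to show that its total mass is $\lesssim1$.

At the level $\sigma=1$ we have $\beta^{-1}\chi_{y(\beta)}\in\A(\beta)$. Hence $\|\chi_{\{\fii=0\}}\|_\Psi\le\beta A_1$ for every $\beta>0$, and $\mu(\{\fii=0\})=0$. By Remark \ref{basic}, $\mu$ is concentrated on $I$.

Put $\sigma_0:=1$. Since $\int_0^1\nu\le1$, we can choose $\sigma_k\in(2^{-k-1},2^{-k}]$, $k\ge1$, so that
\begin{equation}\label{nu}
\sum_{k\ge1}2^{-k}\nu(\sigma_k)\le3.
\end{equation}
For each $k\ge0$ fix a net at the level $\sigma_k$, taking from each cell a point with $D_{\sigma_k}\le c$ whenever the cell has one. Then $D_{\sigma_k}>c$ at no more than $12\nu(\sigma_k)$ positive points of the net. A patch $P$ of the $k$-th net will be called \emph{heavy} if $\mu(P)>\sigma_k$, and \emph{light} otherwise.

All patches of level $0$ are light. Indeed, Theorem \ref{local} gives $\mu(P(\beta))\le1$ for every $\beta>0$. Moreover, $P(0)\cap\{2\fii\ge\beta\}\subset P(\beta)$, and letting $\beta\to0$ gives $\mu(P(0))\le1$.

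Let $n_k$ be the number of points of the $k$-th net whose patch is heavy. We claim that
\begin{equation}\label{heavy}
\sum_{k\ge1}2^{-k}n_k\lesssim1.
\end{equation}
The points $\beta=0$ contribute at most $1$. The points with $D_{\sigma_k}(\beta)>c$ contribute at most $36$, by \eqref{nu}. By Theorem \ref{local}, each of the remaining points satisfies $\ro_\Phi(\chi_{P^*(\beta)}Tf)>\sigma_k$. Take a finite family of these, with levels $k_i$ and patches $P_i$, and choose $t_i\in P_i$. Lemma \ref{cover} is applicable thanks to Lemma \ref{patch}(i). Since $d_{k_i}(\cdot,t_i)\le12$ on $P_i^*$, the selected subfamily satisfies $\sum_{i\in J'}\chi_{P_i^*}\lesssim1$. Therefore
\[
\sum_{i\in J}2^{-k_i}\lesssim\sum_{i\in J'}\ro_\Phi(\chi_{P_i^*}Tf)\lesssim\ro_\Phi(Tf)\le1,
\]
and \eqref{heavy} is proved.

Let $H_k$ be the union of the heavy patches of level $k$. By Lemma \ref{patch}, a patch of level $k\ge1$ has $d_{k-1}$-diameter $\lesssim1$. Its part outside $H_{k-1}$ is therefore covered by $\lesssim1$ light patches of level $k-1$. Since $H_0=\varnothing$,
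\[
\mu\Big(\bigcup_kH_k\Big)\le\sum_{k\ge1}\mu(H_k\setminus H_{k-1})\lesssim\sum_{k\ge1}2^{-k}n_k\lesssim1.
\]
Finally, let $[s,t]\subset I$. The same lemma shows that $[s,t]\setminus H_k$ is covered by $\lesssim k(1+d_0(s,t))$ light patches of level $k$. So its measure tends to zero as $k\to\infty$. It follows that $\mu(I\setminus\bigcup_kH_k)=0$. Thus $\mu(I)\lesssim1$, and $C\lesssim c$.

\emph{Necessity.} Let $C<\infty$. Lemma \ref{decay}(ii) gives $A_1\le6C$. If $I=\varnothing$, then $A_2=0$, so let $I\ne\varnothing$.

Fix $c>0$ and arbitrary levels $\sigma_k\in(2^{-k-1},2^{-k}]$, $k\ge0$. Let $(k_i,\beta_i)_{i\in J}$ be a finite family such that $D_{\sigma_{k_i}}(\beta_i)>c$ and such that, within each level, the numbers $\zeta(\beta_i)$ differ by at least $1$. Attach to $\beta_i$ a point $t_i\in I$ by Lemma \ref{patch}(iii), and let $J'$ be given by Lemma \ref{cover}. If $\sum_{i\in J'}\sigma_{k_i}\le1$, put $J'':=J'$. Otherwise choose $J''\subset J'$ so that the corresponding sum lies in $(1,2]$. Denote $S:=\sum_{i\in J''}\sigma_{k_i}$.

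For $i\in J''$ choose $f_i\in\A_{\sigma_{k_i}}(\beta_i)$ with $\ro_\Psi(f_i/c)>\sigma_{k_i}$, and put $f:=\sum_{i\in J''}f_i\in\D$. By \eqref{mod},
\begin{equation}\label{big}
\ro_\Psi(f/c)\ge S.
\end{equation}
By Lemma \ref{decay}(ii), the functions $h_i:=\chi_I\,e^{d_{k_i}(\cdot,t_i)/4}\,Tf_i$ satisfy $\ro_\Phi(h_i/K_1)\le\sigma_{k_i}$ with an absolute $K_1$. Hence $\ro_\Phi(\max_ih_i/K_1)\le S\le2$. On $I$, Lemma \ref{cover} yields
\[
Tf\le\sum_{i\in J''}e^{-d_{k_i}(\cdot,t_i)/4}h_i\lesssim\max_{i\in J''}h_i.
\]
The complement of $I$ contributes nothing, by Remark \ref{basic}. Thus $\|Tf\|_\Phi\le K_2$ with an absolute $K_2$, and so $\|f\|_\Psi\le K_2C$.

Assume now that $c>K_2C$. Then \eqref{big} and \eqref{mod} give $S\le K_2C/c<1$. This forces $J''=J'$, and consequently
\[
\sum_{i\in J}2^{-k_i}\lesssim C/c.
\]
Let $N_k$ be the largest size of a subset of $\{D_{\sigma_k}>c\}$ on which the values of $\zeta_{\sigma_k}$ differ by at least $1$. We have proved that $\sum_k2^{-k}N_k\lesssim C/c$. By maximality, $\nu(\sigma_k)\le2N_k$. The levels $\sigma_k$ were arbitrary, so
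\[
\int_0^1\nu(\sigma)\dd\sigma\le\sum_{k\ge0}2^{-k-1}\sup_{2^{-k-1}<\sigma\le2^{-k}}\nu(\sigma)\lesssim\frac Cc.
\]
The integral is therefore at most $1$ once $c$ exceeds an absolute multiple of $C$. This means that $A_2\lesssim C$.
\end{proof}

If the inner norm is also a generalized Orlicz norm, the supremum over atoms can be removed.

\begin{cor}
Let $\|\cdot\|_F=\|\cdot\|_\Theta$ for a generalized Young function $\Theta$. Let $g_{\sigma,\beta,c}$ be the pointwise supremum of the functions $\xi\chi_z$ such that $0<\xi\le1/\beta$ and
\[
\int_0^z\Theta\big(t,\xi\omega_{\sigma,\beta}(t)\big)\dd t\le\min\left\{1,\ \frac1\sigma\int_0^z\Psi(t,\xi/c)\dd t\right\}.
\]
Then Theorem \ref{main} holds with $D_\sigma(\beta)$ replaced by $\inf\{c>0;\ \ro_\Psi(g_{\sigma,\beta,c}/c)\le\sigma\}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{LL} to $\Psi/\sigma$ and to the generalized Young function which equals $\Theta(t,\xi\omega_{\sigma,\beta}(t))$ for $\xi\le1/\beta$ and $\infty$ for $\xi>1/\beta$.
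\end{proof}

For Lebesgue norms, all the levels are multiples of a single one.

\begin{cor}\label{lebcor}
Let $m,p,q\in[1,\infty]$ and let $u,v,w$ be arbitrary weights. Put
\[
\frac1r:=\Big(\frac1q-\frac1p\Big)_+,\qquad\frac1\kappa:=\Big(\frac1q-\frac1m\Big)_+.
\]
Let $\lambda$ and $\omega_\beta$ be built from $V(t)=\|\chi_t\|_{p,v}$ and from the fundamental function $\fii$ of $\CL^{m,p}(u,v)$. Define
\[
\psi_\beta(z):=\beta+\|\omega_\beta\chi_z\|_{m,u},\qquad B(\beta):=\big\|\,\xi^{-1}\|\chi_{\{\psi_\beta\le\xi\}}\|_{q,w}\big\|_{L^\kappa(\mathrm d\xi/\xi)}.
\]
Then the optimal constant of $\CL^{m,p}(u,v)\hra\Lambda^q(w)$ satisfies, with absolute equivalence constants,
\begin{equation}\label{formula}
C\approx\sup_{\beta>0}B(\beta)+\|B\|_{L^r(\lambda)}.
\end{equation}
If $m,p,q\in(0,\infty]$ and $\tau:=\min\{1,m,p,q\}$, then $C^\tau$ is equivalent to the right-hand side of \eqref{formula} computed for the exponents $\frac m\tau,\frac p\tau,\frac q\tau$, each weight that belongs to an infinite exponent being raised to the power $\tau$.
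\end{cor}

\begin{proof}
We have $\|\cdot\|_{\Phi,\sigma}=\sigma^{-1/p}\|\cdot\|_{p,v}$ and $\|\cdot\|_{\Psi,\sigma}=\sigma^{-1/q}\|\cdot\|_{q,w}$. Hence $\lambda_\sigma$ is the image of $\lambda$ under $\beta\mapsto\sigma^{-1/p}\beta$, and
\[
\A_\sigma(\sigma^{-1/p}\beta)=\sigma^{1/p}\A_1(\beta),\qquad D_\sigma(\sigma^{-1/p}\beta)=\sigma^{1/p-1/q}D_1(\beta).
\]
Let $c>A_1$. The integral defining $A_2$ equals $\int_0^1\lambda(\{D_1>c\sigma^{1/q-1/p}\})\dd\sigma$. It vanishes if $p\le q$, and it equals $c^{-r}\int D_1^r\dd\lambda$ if $q<p$. Thus $C\approx\sup D_1+\|D_1\|_{L^r(\lambda)}$, and $D_1\approx B$ by Proposition \ref{LLleb}. The last assertion follows from the substitution $f\mapsto f^\tau$, which maps $\D$ onto itself.
\end{proof}

\begin{rem}
In the setting of \cite{K}, the inverse function $y$ can be eliminated. Let $m,p,q\in[1,\infty)$ and $0<\fii<\infty$ on $(0,\infty)$, and let $V$ and $W(z):=\|\chi_z\|_{q,w}$ be finite there. Put
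\[
\psi(t,z):=\fii(t)+\frac{\|V^2\chi_{(t,z)}\|_{m,u}}{V(t)},\qquad b(t):=\left(\int_0^\infty\frac{\mathrm dW^\kappa(z)}{\psi(t,z)^\kappa}\right)^{\frac1\kappa},
\]
where $(t,z)=\varnothing$ for $z\le t$, and $b(t):=\sup_zW(z)/\psi(t,z)$ if $\kappa=\infty$. Then
\[
C\approx\sup_{t>0}b(t)+\left(\int_0^\infty b(t)^r\,\frac{\int_0^t\fii\dd V}{V(t)\fii(t)^2}\dd\fii(t)\right)^{\frac1r},
\]
and the second term is omitted if $p\le q$.

To see this, note that $V$ and $\fii$ are continuous and vanish at zero. For $\beta<\fii(\infty)$ and $t=y(\beta)$, Fubini's theorem gives $B(\beta)\approx b(t)$, and integration by parts gives $\theta(\beta)=(V(t)\fii(t))^{-1}\int_0^t\fii\dd V$. For any $t$, we have $u=0$ a.e.\ on $(t,y(\fii(t)))$, so $b(t)\lesssim B(\fii(t))$. Finally, the range $\beta\ge\fii(\infty)$ has $\lambda$-measure at most $1$, and there $B(\beta)\le W(\infty)/\fii(\infty)\le\sup b$.
\end{rem}

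\begin{rem}\label{nonunif}
Absolute constants cannot be obtained by tracking the constants in \cite{K}. For $m=q=1<p<\infty$, the quantity in \cite[Theorem 4.1(ii)]{K} is
\[
E:=\left(\int_0^\infty v(t)\sup_{z>t}\Big(\int_t^zu\Big)^p\Big(\int_0^zw\Big)^{p'}\fii(z)^{-p-p'}\dd t\right)^{\frac1{p'}},\qquad p':=\frac p{p-1}.
\]
For $u=v=\chi_{(0,1)}$ and $w=\chi_{(1,2)}$ one has $E=C=1/\fii(1)$.

Now take $u(t)=1/t$, $v(t)=t^{p-1}$ and $w=\chi_{(1,3)}$. Then $\fii(z)=z\fii(1)$ with $\fii(1)^p=\Gamma(p+1)p^{-p-1}$, and $C\le2/\fii(1)$ by \eqref{point}. Choosing $z=et$ for $t\in(2/e,3/e)$, we find
\[
\left(\frac{6E}C\right)^{p'}\ge\log\frac32\cdot\frac{e^{-p}p^{p+1}}{\Gamma(p+1)}\approx\sqrt p.
\]
Both pairs $(u,v)$ are admissible. Hence no factor $c(p)$ makes $C\approx c(p)E$ true with absolute constants.
\end{rem}

\section{Associate space to $\CL$}

The associate norm of $g\in\M$ is the supremum of $\int_0^\infty f^*g^*$ over the unit ball of the space. In other words, it is the optimal constant of the embedding into $\Lambda^1(g^*)$. Theorem \ref{main} describes it for every generalized Orlicz outer norm. For outer exponents $p<1$, rescaling would cost a factor $K^{1/p}$, and part (ii) below avoids this loss.

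\begin{thm}
Let $\|\cdot\|_F$ be a function norm and let $g\in\M$.

{\rm(i)} Let $\Phi$ be a generalized Young function and $G_\sigma(\beta):=\sup_{f\in\A_\sigma(\beta)}\int_0^\infty fg^*$. Then
\[
\|g\|_{\CL(F,\Phi)'}\approx\sup_{\beta>0}G_1(\beta)+\inf\left\{c>0;\ \int_0^1\lambda_\sigma(\{G_\sigma>c\sigma\})\dd\sigma\le1\right\}.
\]

{\rm(ii)} Let $0<p\le1$, let $v$ be a weight, and let $X$ be generated by $\|T(f^*)\|_{p,v}$. For $0<x\le z\le\infty$ and $0\le\eta<\infty$ put
\[
H(x,z,\eta):=\sup\left\{\int_0^zfg^*;\ f\in\D,\ f\le1,\ Tf(x)\le\eta\right\},\qquad A_3:=\sup\frac{H(x,z,\eta)}{\|(T\chi_x+\eta)\chi_z\|_{p,v}}.
\]
The last supremum is taken over the triples with positive numerator and finite denominator. Then $A_3\le\|g\|_{X'}\le16A_3$.
\end{thm}

If $F$ is a generalized Orlicz or a weighted Lebesgue space, then $G_\sigma$ and $H$ are given explicitly by Proposition \ref{LL} or Proposition \ref{LLleb}, respectively.

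\begin{proof}
Part (i) is Theorem \ref{main} for $\Psi(t,\xi)=g^*(t)\xi$.

(ii) Every $f$ in the definition of $H$ satisfies $T(f\chi_z)\le(T\chi_x+\eta)\chi_z$. Hence $A_3\le\|g\|_{X'}$.

Conversely, let $A_3<\infty$ and let $f\in\D$ be bounded, with $\|Tf\|_{p,v}\le1$. The triples $(z,z,0)$ show that $\int_0^zg^*=0$ whenever $\int_0^zv=0$. By monotone convergence, it suffices to prove that $\int_{t_0}^\infty fg^*\le16A_3$ for each $t_0$ with $\int_0^{t_0}v>0$. For such a point, $Tf(t_0)<\infty$.

Put $t_{-1}:=0$. As long as $t_k<\infty$ and $f(t_k)>0$, where $k\ge0$, define
\[
t_{k+1}:=\inf\big\{t>t_k;\ f(t)\le\tfrac12f(t_k),\ Tf(t)\le\tfrac12Tf(t_k)\big\}.
\]
The intervals $[t_k,t_{k+1})$ cover $\{t\ge t_0;\ f(t)>0\}$. If $f>\frac12f(t_k)$ on $[t_k,t_{k+1})$, put $M_k:=f(t_k)T\chi_{t_{k+1}}$. Otherwise $Tf>\frac12Tf(t_k)$ on this interval, and we put $M_k:=f(t_k)T\chi_{t_k}+Tf(t_k)\chi_{t_{k+1}}$. In both cases $M_k$ vanishes on $[t_{k+1},\infty)$, and
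\[
M_k(t)\le f(t_k)T\chi_{t_k}(t)+2\,Tf(\max\{t,t_k\}).
\]

Let $t\in[t_j,t_{j+1})$ with $-1\le j\le k$. For $j\le i\le k$ we have $Tf(\max\{t,t_i\})\le2^{j+1-i}Tf(t)$. For $i<k$ we have $f(t_k)\le2^{i+1-k}f$ on $(t_i,t_{i+1})$. Splitting $(t,t_k)$ at the points $t_i$, we obtain
\[
M_k(t)\le4(k-j+1)2^{j-k}\,Tf(t).
\]
Thus $\sum_kM_k\le16\,Tf$. Use the triple $(t_{k+1},t_{k+1},0)$ in the first case and $(t_k,t_{k+1},Tf(t_k)/f(t_k))$ in the second. The definition of $A_3$ and the reverse Minkowski inequality give
\[
\int_{t_0}^\infty fg^*=\sum_k\int_{t_k}^{t_{k+1}}fg^*\le A_3\sum_k\|M_k\|_{p,v}\le A_3\Big\|\sum_kM_k\Big\|_{p,v}\le16A_3.\qedhere
\]
\end{proof}

\begin{rem}
The associate norm of $\CL^{m,p}(u,v)$ is thus known up to an absolute factor for all $m\in[1,\infty]$ and $p\in(0,\infty]$. For $m,p\le1$, the reverse Minkowski inequality applied to $f=\int_0^\infty\chi_{\{f>\eta\}}\dd\eta$ shows, in the classical way, that testing on the functions $\chi_t$ gives its exact value. In the remaining range $m<1<p$, Corollary \ref{lebcor} gives it up to a factor $K^{1/m}$. We do not know a comparably explicit formula which stays uniform as $m\to0$ in that range.
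\end{rem}

\begin{thebibliography}{99}

\bibitem{BK} \textsc{S.~Bloom and R.~Kerman}, \textit{Weighted $L_\Phi$ integral inequalities for operators of Hardy type}, Studia Math. \textbf{110} (1994), 35--52.

\bibitem{GMPTU} \textsc{A.~Gogatishvili, Z.~Mihula, L.~Pick, H.~Tur\v cinov\'a and T.~\"Unver}, \textit{Embeddings between generalized weighted Lorentz spaces}, arXiv:2210.12988.

\bibitem{GP} \textsc{A.~Gogatishvili and L.~Pick}, \textit{Discretization and anti-discretization of rearrangement-invariant norms}, Publ. Mat. \textbf{47} (2003), 311--358.

\bibitem{GPU} \textsc{A.~Gogatishvili, L.~Pick and T.~\"Unver}, \textit{Weighted inequalities involving Hardy and Copson operators}, arXiv:2203.00596.

\bibitem{GHS} \textsc{M.~L.~Gol'dman, H.~P.~Heinig and V.~D.~Stepanov}, \textit{On the principle of duality in Lorentz spaces}, Canad. J. Math. \textbf{48} (1996), 959--979.

\bibitem{HK} \textsc{H.~P.~Heinig and A.~Kufner}, \textit{Hardy operators of monotone functions and sequences in Orlicz spaces}, J. London Math. Soc. \textbf{53} (1996), 256--270.

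\bibitem{KR} \textsc{A.~Kami\'nska and Y.~Raynaud}, \textit{Abstract Lorentz spaces and K\"othe duality}, arXiv:1802.01728.

\bibitem{K} \textsc{M.~K\v repela}, \textit{Embeddings and associated spaces of Copson-Lorentz spaces}, arXiv:1612.03725.

\bibitem{KMT} \textsc{M.~K\v repela, Z.~Mihula and H.~Tur\v cinov\'a}, \textit{Discretization and antidiscretization of Lorentz norms with no restrictions on weights}, arXiv:2011.00104.

\bibitem{KP} \textsc{M.~K\v repela and L.~Pick}, \textit{Weighted inequalities for iterated Copson integral operators}, arXiv:1806.04909.

\bibitem{M} \textsc{J.~Musielak}, Orlicz Spaces and Modular Spaces, Lecture Notes in Math. 1034, Springer, Berlin, 1983.

\bibitem{Sa} \textsc{E.~Sawyer}, \textit{Boundedness of classical operators on classical Lorentz spaces}, Studia Math. \textbf{96} (1990), 145--158.

\bibitem{St} \textsc{V.~D.~Stepanov}, \textit{The weighted Hardy's inequality for nonincreasing functions}, Trans. Amer. Math. Soc. \textbf{338} (1993), 173--186.

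\end{thebibliography}
\end{document}
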